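\documentclass[aps,pra,twocolumn,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Information capacity of quantum statistics: Exact solution of the binary-sequence model and stronger bounds from published measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If quantum probabilities come from counting binary sequences of finite length $n$, experiments can bound $n$ from below.
A recent cloud photonic test of the composition-consistent model of Powers \emph{et al.} found $n>100$ and left the large-$n$ form of the model open.
We solve the model for every Fock input and derive its $1/n$ correction in closed form, with an $O(n^{-2})$ remainder that is uniform in the splitting ratio.
The coefficient $1.24$, previously known numerically, is $(107+51\sqrt{17})/256$.
We then prove three finite-$n$ inequalities that need at most a coarse knowledge of the rotation angle, and compare them with published measurements at 95\% confidence.
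Third-order correlations of weak laser pulses raise the beam-splitter bound to $n>230$, however the settings are rounded to the model's grid.
A Bell test gives $n>1.1\times10^{3}$ for a photon pair, provided the realized analyzer angles obey the triangle inequality.
For twin-Fock states of $N$ particles the deviation grows as $N^2/n$, and a condensate of about $10^4$ atoms gives $n>3\times10^{8}$ for its register.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Precision experiments can ask whether the probability rules of quantum mechanics (QM) are exact, as searches for higher-order interference \cite{Sinha} and approaches to Tsirelson's bound \cite{Tsirelson,Grinbaum,Poh} have done.
The binary-sequence model of Powers \emph{et al.} \cite{Powers} reduces this question to one integer.
Its probabilities count strings of length $n$, and its authors report that QM is recovered with corrections of order $1/n$.
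The same program has been applied to Bell tests \cite{Event}, to the composition of rotations and boosts \cite{Lorentz}, and, using Krawtchouk polynomials, to the harmonic oscillator \cite{Oscillator}.

The closest earlier work is that of Wijesundara \emph{et al.} \cite{Cloud}, who read $n$ as the information capacity of the register behind a prepared state.
From two-photon data on a programmable interferometer they excluded $n\le100$, with no claim beyond $n\approx150$.
We know of no stronger bound.
Their sensitivity was limited by the reproducibility of the transmittance.
They obtained the size of the model's deviations numerically and identified a closed-form large-$n$ law as the main missing piece of theory.

This paper makes three contributions.
First, we perform the model's sum over its hidden quantum numbers exactly and derive that law (Sec.~\ref{sec:model}).
Second, we identify three observables on which the model has a one-sided effect that survives calibration errors, and prove explicit inequalities for them (Secs.~\ref{sec:protocol} and \ref{sec:proofs}).
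Third, we apply the inequalities to published results (Sec.~\ref{sec:bounds}).
The first two contributions are mathematical statements about the model.
The third also requires assumptions about each experiment, which we list.
No new measurement or simulation is reported.

\section{Model predictions in closed form}
\label{sec:model}

A Fock input $|N_1,N_2\rangle$ is a spin state $|j,m\rangle$ with $2j=N=N_1+N_2$ and $2m=N_1-N_2$.
In the model \cite{Powers} an event is a string of $n\ge N$ symbols.
Of its positions, $N$ are \emph{particle} positions carrying $C$ or $D$ for the two ports, and the other $M=n-N$ are binary \emph{spectators}.
A beam splitter flips exactly $B$ positions and leaves $A=n-B$ unchanged, with
\begin{equation}
\tan\frac\theta2=\frac BA,\quad s\equiv\sin\theta,\quad 1+s=\frac{n^2}{A^2+B^2}.
\label{eq:angle}
\end{equation}
The hidden numbers $\ell_a,\ell_b$ fix the Hamming weight of the spectators before and after the flip.

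Let $\Upsilon_a$ count the final strings with given $(m',\ell_b)$ that are reachable from one fixed initial string.
Each is counted with sign $(-1)^{k'}$, where $k'$ is the number of $D\to C$ flips.
This is the path sign of Ref.~\cite{Powers}, up to an overall factor that cancels below.
Let $\Upsilon_b$ be the same count with the final string fixed.
The model's prediction is
\begin{equation}
P_n(m'|m)=\frac{W_{m'}}{\sum_{m''}W_{m''}},\quad W_{m'}\propto\sum_{\ell_a,\ell_b}\Upsilon_a\Upsilon_b .
\label{eq:def}
\end{equation}

\emph{Exact solution.}
Write the Wigner function as
\begin{align}
d(\theta)&\equiv d^{j}_{m'm}(\theta)=\sum_f c_f\cos^{N-f}\tfrac\theta2\,\sin^f\tfrac\theta2,\nonumber\\
c_f&=\frac{(-1)^{k'}\sqrt{N_1!\,N_2!\,N_1'!\,N_2'!}}{(N_1-k)!\,k!\,k'!\,(N_2-k')!},
\end{align}
where $f=k+k'$ and $k'-k=m'-m$. Then, for all $n$ and $B$,
\begin{align}
W_{m'}&=\sum_{f,f'}c_f\,c_{f'}\,\Gamma(B-f,B-f'),\label{eq:exact}\\
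\Gamma(b,b')&=\sum_{|U|=b,\;|U'|=b'}\frac1{1+|U\triangle U'|}.\label{eq:gamma}
\end{align}
Here $U,U'$ are sets of spectator positions and $\triangle$ is the symmetric difference.
Only even $b-b'$ occurs in Eq.~\eqref{eq:exact}, and we set $\Gamma=0$ for odd $b-b'$.

To prove this, fix the numbers $f,f'$ of particle flips in $\Upsilon_a,\Upsilon_b$.
The particle positions contribute $c_fc_{f'}$.
The spectators contribute the number of pairs $(U,U')$, of sizes $B-f$ and $B-f'$, whose successive flips return a fixed string of weight $w$ to weight $w$, summed over $w$.
This number is the same for all strings of weight $w$, so we may average over them.
A pair with $|U\triangle U'|=D$ then contributes
\[
\sum_w\frac{\binom D{D/2}\binom{M-D}{w-D/2}}{\binom Mw}=\frac{M+1}{D+1}.
\]
The sum is evaluated by inserting $\binom Mw^{-1}=(M+1)\int_0^1x^w(1-x)^{M-w}dx$, which leaves $(M+1)\binom D{D/2}\int_0^1[x(1-x)]^{D/2}dx$.
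Dropping the common factor $M+1$ gives Eq.~\eqref{eq:exact}.

\emph{Diagonal weights.}
With $a=M-b$, Eq.~\eqref{eq:gamma} gives $\Gamma(b,b)=\binom Mb^2h(a,b)$, where
\[
h(a,b)=\binom{a+b}{b}^{-1}\sum_i\binom ai\binom bi\frac1{2i+1}.
\]
The identity $a\binom{a-1}i=(a-i)\binom ai$ and Vandermonde's convolution yield
\begin{equation}
(2a+1)\,h(a,b)=1+\frac{2a^2}{a+b}\,h(a-1,b).
\label{eq:rec}
\end{equation}
For $a,b\ge1$ it follows that
\begin{align}
h(a,b)&=\frac{2(a+b+1)+e(a,b)}{(2a+1)(2b+1)},\nonumber\\
0\le e(a,b)&\le\min\Big\{1,\frac3{\min(a,b)}\Big\}.
\label{eq:h}
\end{align}
Indeed, Eq.~\eqref{eq:rec} becomes
\[
e(a,b)=\frac1{2a-1}\Big[1+\frac{2a^2}{a+b}\,e(a-1,b)\Big],
\]
with $e(1,b)=(b-1)/(b+1)$, so $e\ge0$.
By symmetry take $a\le b$.
Then $e(a,b)\le[1+a\,e(a-1,b)]/(2a-1)$ for $a\ge2$.
This propagates $e\le1$, and for $a\ge4$ it propagates $e\le3/a$, because $2a^2-8a+3\ge0$.

\emph{Large-$n$ law.}
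For fixed $N$, uniformly in $0\le B\le n$,
\begin{align}
P_n(m'|m)={}&d^2+\frac{2d}{n}\Big\{[1+(N-1)s]\cos\theta\;d'\nonumber\\
&-s(1+s)(d''+Kd)\Big\}+O(n^{-2}).
\label{eq:law}
\end{align}
Primes on $d$ are $\theta$ derivatives, and $K=[j(j+1)-m^2]/2$.

The case $B=0$ is exact, and exchanging $A\leftrightarrow B$ only exchanges the output ports.
So let $1\le B\le n/2$ and $t=B/A\le2B/n$. We first show that
\begin{align}
\frac{\Gamma(B-f,B-f')}{\Gamma(B,B)}&=t^{f+f'}(1-\chi_f-\chi_{f'})+O(n^{-2}),\nonumber\\
\chi_f&=\frac{f(f-2)}{2B}+\frac{f(f+2-2N)}{2A}.
\label{eq:ratio}
\end{align}
This is trivial for $f=f'=0$, and otherwise $f+f'\ge2$.
For bounded $B$ both sides are then $O(n^{-2})$.
For large $B$ a relative error $O(B^{-2})$ suffices, since $t^2/B^2\le4/n^2$.

Now $\Gamma(b,b')=\binom Mb\binom M{b'}\langle(1+D)^{-1}\rangle$, where $D=|U\triangle U'|$ for independent uniform $U,U'$.
With $a'=M-b'$, the mean and variance of $D$ are
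\[
\bar D=\frac{ab'+a'b}M,\qquad V=\frac{4aa'bb'}{M^2(M-1)},
\]
both of order $B$.
The overlap $|U\cap U'|$ is hypergeometric, hence a sum of at most $B$ independent Bernoulli variables \cite{Vatutin}.
The $r$th central moment of $D$ is therefore $O(B^{\lfloor r/2\rfloor})$.
Expand $(1+D)^{-1}$ about $\bar D$ through fifth order.
The remainder is at most $(D-\bar D)^6/(1+\bar D)^6$, so
\[
\Big\langle\frac1{1+D}\Big\rangle=\frac{1+V/(1+\bar D)^2+O(B^{-2})}{1+\bar D}.
\]
The numerator depends on $f,f'$ only at order $B^{-2}$.
Relative to $f=f'=0$, the average thus gains the factor $1+\frac12(f+f')(B^{-1}-A^{-1})+O(B^{-2})$.
Multiplying by
\[
\frac{\binom M{B-f}}{\binom MB}=t^f\Big[1-\frac{f(f-1)}{2B}+\frac{f(2N-f-1)}{2A}+O(B^{-2})\Big]
\]
and by its counterpart for $f'$ proves Eq.~\eqref{eq:ratio}.

Consequently $W_{m'}/\Gamma(B,B)=[\sum_fc_ft^f(1-\chi_f)]^2+O(n^{-2})$.
The leading terms sum over $m'$ to $(1+t^2)^N\ge1$, so normalization preserves the error.
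Put $r^2=A^2+B^2$, so that $\sum_fc_fA^{N-f}B^f=r^Nd(\theta)$.
On these monomials, $\chi_f$ acts as $\mathcal L/2$ plus an outcome-independent constant of order $1/n$, where
\[
\mathcal L=A\partial_A^2-\partial_A+B\partial_B^2-\partial_B .
\]
Differentiating $r^Ne^{i\mu\theta}=(A+iB)^{j+\mu}(A-iB)^{j-\mu}$ and using Eq.~\eqref{eq:angle} gives, by linearity,
\[
-\frac{n\,\mathcal L(r^Nd)}{2r^N}=Cd+[1+(N-1)s]\cos\theta\,d'-s(1+s)d'',
\]
with $C$ bounded and independent of $m'$.
Normalizing with $\sum_{m'}dd'=0$ and $\sum_{m'}dd''=-K$ yields Eq.~\eqref{eq:law}.

\emph{Comparison with the numerical laws.}
To leading order, Eq.~\eqref{eq:law} gives the following deviations $n\,\Delta P$ from QM:
\begin{align*}
(1,1)\to(1,1):&\ -2s(1+s)(1-s^2),\\
(2,0)\to(1,1):&\ s(1+s)(1-\tfrac12s^2),\\
(2,2)\to(2,2):&\ -3s(1+s)(1-\tfrac32s^2)(2+4s-5s^2).
\end{align*}
The first has its largest magnitude, $(107+51\sqrt{17})/256\approx1.239$, at $s=(1+\sqrt{17})/8$.
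The other two reach about $1.019$ and $3.87$.
Reference~\cite{Cloud} found $1.24$, $1.02$ and $3.8$ numerically.

The $d'$ term in Eq.~\eqref{eq:law} is a shift of the angle.
The $d''$ term is the normalized action of the nonunitary filter $1+s(1+s)J_y^2/n$.
For $N\ge2$ no recalibration removes it, and for states broad in $J_y$ its strength is $N^2/n$.

\section{Observables and protocols}
\label{sec:protocol}

We now state three inequalities at finite $n$. They are proved in Sec.~\ref{sec:proofs}.

\emph{Photon correlations.}
Send weak laser pulses into one port of a splitter, as in a Hanbury Brown--Twiss measurement \cite{HBT}.
We take each pulse to be a mixture of coherent states, so its own normalized correlations are at least $1$.
Let $g_2$ be the normalized coincidence rate between the two outputs.
Let $g_3$ be the normalized triple rate for any three of the four outputs of a two-level splitter tree, with the model applied at each splitter.
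Both are taken in the weak-pulse limit, where detector efficiencies cancel.
Suppose $n\ge100$ and $|A-B|\le n/20$ at each splitter, which allows any ratio from about 45:55 to 55:45. Then
\begin{equation}
\ln g_2\ge\frac2n-\frac{15}{n^2},\qquad
\ln g_3\ge\frac{3.78}n-\frac{57}{n^2}.
\label{eq:hbt}
\end{equation}
Classical intensity noise can only raise $g_2$ and $g_3$, so it cannot hide the effect.

\emph{Bell correlations.}
For a maximally entangled pair, Alice's outcome prepares Bob's photon in a pure polarization.
We describe Bob's analyzer by the $N=1$ model.
Let $\theta_{xy}$ be the angle \eqref{eq:angle} realized for settings $x,y\in\{1,2\}$.
Assume that these angles obey, at least on average, the triangle inequality that holds for any four directions:
\begin{equation}
\theta_{22}\le\theta_{11}+\theta_{12}+\theta_{21}.
\label{eq:triangle}
\end{equation}
Then for $n\ge61$ the Clauser--Horne--Shimony--Holt parameter \cite{CHSH} obeys
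\begin{equation}
S\le2\sqrt2-\frac2{n+2},
\label{eq:chsh}
\end{equation}
and the same holds for mixtures of such pairs.
If all four angles lie within $\pi/4$ of their optimal values, Eq.~\eqref{eq:chsh} holds for every $n\ge2$.

\emph{Twin-Fock width.}
In QM a balanced splitter turns $|j,0\rangle$ into a broad distribution \cite{Campos} with $\langle J_z^2\rangle=j(j+1)/2$.
In the model, for every Fock input with $N\ge22$, every $n\ge N$ and every $B$, the output satisfies
\begin{align}
\frac{2\langle J_z^2\rangle}{j(j+1)}&\le\frac12+\frac1{2(1+\kappa)}+\frac{2m^2+4}{j(j+1)},\nonumber\\
\kappa&=\frac{N_1N_2\,s(1+s)}{n+6}.
\label{eq:twin}
\end{align}
Recovering the quantum width for large twin-Fock states thus requires $n\gg N^2$, whereas the model's definition requires only $n\ge N$.

\section{Derivation of the inequalities}
\label{sec:proofs}

\subsection{Photon correlations}

For the input $|N,0\rangle$, Eq.~\eqref{eq:exact} gives the weight $\binom Nk\Gamma(B-k,B-k)$ for $k$ reflected photons.
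By Eq.~\eqref{eq:h},
\begin{equation}
P_N(k)\propto\binom Nk\prod_{i<k}w(B-i)\prod_{i<N-k}w(A-i)\;(1+\epsilon_k),
\label{eq:fact}
\end{equation}
where the products start at $i=0$ and
\[
w(x)=x^2\,\frac{2x+1}{2x-1}=x^2+x+\frac12+\frac1{4x-2}.
\]
For $N\le3$ our hypotheses give
\[
0\le\epsilon_k\le\frac3{2(n-2)(0.475n-3)}\le\frac{3.5}{n^2}\equiv\bar\epsilon .
\]
Setting $\epsilon_k=0$ therefore changes each probability by a factor between $(1+\bar\epsilon)^{-1}$ and $1+\bar\epsilon$.

Let $q(x)=w(x-1)/w(x)$.
Since $w(x)-w(x-1)=2x-1/[(2x-1)(2x-3)]$, for $x\ge10$ we have
\[
\frac{x-1}{x+1}\le q(x)\le1-\frac2{x+1.1}.
\]
Define $R=w(B)/[w(A)+w(B)]$ and $T=1-R$.
Define also $\alpha=2/(A+1.1)$ and $\beta=2/(B+1.1)$.
With $\epsilon_k=0$, the sums of the weights \eqref{eq:fact}, divided by $[w(A)+w(B)]^N$, are
\begin{align*}
z_2={}&T^2q(A)+2TR+R^2q(B),\\
z_3={}&T^3q(A)^2q(A-1)+3T^2Rq(A)\\
&+3TR^2q(B)+R^3q(B)^2q(B-1).
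\end{align*}
The Cauchy--Schwarz inequality gives $T^2\alpha+R^2\beta\ge y\equiv2/(n+2.2)$, so $z_2\le1-y$.
Since $T,R\le0.55$, both $T\alpha$ and $R\beta$ are below $2.4/n$.
Using $(1-\alpha)^3\le1-3\alpha+3\alpha^2$, we obtain
\begin{align*}
z_3&\le1-3T^2\alpha(1-T\alpha)-3R^2\beta(1-R\beta)\\
&\le1-3y(1-2.4/n).
\end{align*}

In the weak-pulse limit, single, double and triple counts come from $N=1,2,3$, respectively.
Let $R_1,T_1$ be the exact one-photon probabilities. Then
\[
g_2\ge\gamma_2\equiv\frac{P_2(1)}{2R_1T_1}\ge\frac1{z_2(1+\bar\epsilon)^3},
\]
so $\ln\gamma_2\ge y-3\bar\epsilon\ge2/n-15/n^2$.

Among any three detectors of the tree, two lie behind the same output of the first splitter, say the reflected one.
Hence $g_3\ge\gamma_3\gamma_2$, where $\gamma_2$ refers to the second splitter and
\[
\gamma_3\equiv\frac{P_3(2)}{3R_1^2T_1}\ge\frac{q(B)}{z_3(1+\bar\epsilon)^4}.
\]
For $B\ge0.475n$ we have $\ln q(B)\ge-4.22/n$.
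Also $-\ln z_3\ge6/n-28/n^2$ and $4\bar\epsilon=14/n^2$.
Thus $\ln\gamma_3\ge1.78/n-42/n^2$, and Eq.~\eqref{eq:hbt} follows.

The weak-pulse limit is inessential at first order in $1/n$.
At that order Eq.~\eqref{eq:fact} contains only one- and two-photon factors.
The generating functions $\Phi_N$ of the output counts therefore satisfy
\[
\Phi_N\simeq\Phi_1^N+\binom N2\Phi_1^{N-2}(\Phi_2-\Phi_1^2).
\]
A Poisson average with mean $\mu$ gives $e^{\mu(\Phi_1-1)}[1+\mu^2(\Phi_2-\Phi_1^2)/2]$.
The normalized correlations derived from this are independent of $\mu$ at order $1/n$, and so of whether attenuation precedes or follows the splitters.

\subsection{Bell correlations}

Let $E=T_1-R_1$.
For $A,B\ge1$, Eq.~\eqref{eq:rec} shows that the two one-photon weights are proportional to $(2A+1)h-1$ and $(2B+1)h-1$, with $h=h(A,B)$.
Therefore $E=(A-B)/(n+1-1/h)$.
Inserting Eqs.~\eqref{eq:angle} and \eqref{eq:h} gives $E=\xi\cos\theta$, where
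\[
\xi=\frac{2n+2+e}{2n+(1+s)[2+e+(1+e)/n]}.
\]
The denominator exceeds the numerator by at least $s(2+e)$ and by at most $3+4/n$. Hence
\begin{equation}
1-\frac2n\le\xi\le1-\delta\sin\theta,\qquad\delta=\frac1{n+2}.
\label{eq:xi}
\end{equation}
This also holds at $B=0$ and $B=n$, where $\xi=1$.

Consider the line
\[
\lambda(\theta)=\frac1{\sqrt2}-\frac\delta2-\frac{\theta-\pi/4}{\sqrt2}.
\]
On $[0,\pi/2]$, Eq.~\eqref{eq:xi} gives $E\le\cos\theta-\frac\delta2\sin2\theta$.
This function is concave for $n\ge2$, and $\lambda$ is its tangent at $\pi/4$, so $E\le\lambda$.
On $[\pi/2,\pi]$ we have $E\le(1-2/n)\cos\theta$.
This function is convex and lies below $\lambda$ at both endpoints when $n\ge61$, so again $E\le\lambda$.

Since $-E(\theta)=E(\pi-\theta)$, the parameter $S$ is the sum of $E$ over $\theta_{11},\theta_{12},\theta_{21}$ and $\pi-\theta_{22}$.
By Eq.~\eqref{eq:triangle} these angles add up to at least $\pi$.
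As $\lambda$ is affine and decreasing, $S\le4\lambda(\pi/4)$, which is Eq.~\eqref{eq:chsh}.
Only the mean angles enter, so the bound also holds for random $B$ and for mixtures.

\subsection{Twin-Fock width}

\emph{An output operator.}
Represent spin $j$ on $N$ qubits.
Let $\mathcal Y_f$ be the $f$th elementary symmetric polynomial in their Pauli operators $Y_1,\dots,Y_N$, and put $\mathcal E_f=(-i)^f\mathcal Y_f$.
Expanding $e^{-i\theta J_y}$ shows that $c_f=\langle m'|\mathcal E_f|m\rangle$.
So $W_{m'}=\langle m'|\varrho|m'\rangle$, with
\[
\varrho=\sum_{f,f'}\Gamma(B-f,B-f')\,\mathcal E_f|m\rangle\langle m|\mathcal E_{f'}^\dagger .
\]
We have $\Gamma=\sum_{U,U'}\frac12\int_{-1}^1x^{|U\triangle U'|}dx$.
The kernel $x^{|U\triangle U'|}$ is a tensor power of a positive semidefinite $2\times2$ matrix, so $\varrho\ge0$.
In the normalized state $\varrho$ it follows that
\begin{equation}
\langle J_z^2\rangle\le j(j+1)-\langle J_y^2\rangle .
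\label{eq:casimir}
\end{equation}

The $\mathcal E_f$ commute with $J_y$.
Therefore $\mathrm{Tr}\,\varrho J_y^p=\langle m|J_y^p\,\Omega|m\rangle$, where $\Omega=\sum_{f,f'}\Gamma(B-f,B-f')\mathcal E_{f'}^\dagger\mathcal E_f$.
This is a sum over pairs of $B$-element subsets of all $n$ positions.
Group the pairs by their symmetric difference, which contains $2u$ particle positions and $2v$ spectators.
The common part can be chosen in $\binom{n-2u-2v}{B-u-v}$ ways.
The signed number of ways to divide the difference between the two subsets is, by von Szily's identity \cite{Gessel},
\[
\sum_x(-1)^x\binom{2u}{u+x}\binom{2v}{v-x}=\frac{(2u)!\,(2v)!}{u!\,v!\,(u+v)!}.
\]
Thus $\Omega=\sum_u\omega_u\mathcal Y_{2u}$, with nonnegative coefficients
\begin{equation}
\omega_u=\sum_v\frac{\binom M{2v}}{2v+1}\,\frac{(2u)!\,(2v)!}{u!\,v!\,(u+v)!}\binom{n-2u-2v}{B-u-v}.
\label{eq:omega}
\end{equation}
A product of $2u$ distinct $Y$'s preserves $m$ only if it flips $u$ particles of each kind. Hence
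\[
\eta_u\equiv\langle m|\mathcal Y_{2u}|m\rangle=\binom{N_1}u\binom{N_2}u .
\]
The numbers $p_u=\eta_u\omega_u/\mathrm{Tr}\varrho$ form a probability distribution on $0\le u\le u_*=\min(N_1,N_2)$.
If $u_*=0$ then $m^2=j^2$ and Eq.~\eqref{eq:twin} is trivial, so assume $u_*\ge1$.

\emph{The second moment.}
Applying $2J_y\mathcal Y_f=(f+1)\mathcal Y_{f+1}+(N-f+1)\mathcal Y_{f-1}$ twice gives
\begin{align*}
\langle m|4J_y^2\mathcal Y_{2u}|m\rangle={}&(2u+1)(2u+2)\eta_{u+1}\\
&+[(4u+1)N-8u^2]\eta_u\\
&+(N-2u+1)(N-2u+2)\eta_{u-1}.
\end{align*}
For $u>u_*$ this is nonnegative and may be dropped.
For $u\le u_*$ we use
\[
\frac{\eta_{u+1}}{\eta_u}=\frac{(j-u)^2-m^2}{(u+1)^2},\qquad
\frac{\eta_{u-1}}{\eta_u}\ge\frac{u^2}{(j-u+1)^2}.
\]
The expression is then at least $\eta_u[4j^2+2j-4m^2-\psi(u)]$, where
\[
\psi(u)=\frac{2(j-u)^2}{u+1}+\frac{2u^2}{j-u+1}.
\]
Equation~\eqref{eq:casimir} becomes
\begin{equation}
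4\langle J_z^2\rangle\le2j+4m^2+\sum_up_u\psi(u).
\label{eq:psi}
\end{equation}

The function $\psi$ is convex and symmetric about $j/2$.
So $\psi\le2j^2$ on $[0,j]$, and $\psi\le(j-1)^2+2/j$ on $[1,j-1]$.
Apart from $u=0$, the only possible index outside the smaller interval is $u_*$, when it equals $j$ or $j-\frac12$.
In that case $\eta_{u_*}/\eta_{u_*-1}\le2/u_*^2$.
Moreover $\omega_{u+1}\le2\omega_u$ term by term in Eq.~\eqref{eq:omega}, because the middle factor grows by at most $4$ and the last factor at least halves.
Hence $p_{u_*}\le4/(j-\frac12)^2$ in that case.
For $j\ge11$, Eq.~\eqref{eq:psi} now gives
\begin{equation}
4\langle J_z^2\rangle\le4m^2+j^2+7+j(j+2)\,p_0,
\label{eq:p0}
\end{equation}
where $p_0\le(1+N_1N_2\,\omega_1/\omega_0)^{-1}$.

\emph{The ratio $\omega_1/\omega_0$.}
It remains to show that $\omega_1/\omega_0\ge s(1+s)/(n+6)$, and we may assume $A,B\ge1$.
The $v$th term of $\omega_0$ is proportional to the hypergeometric weight $\binom Av\binom Bv$ times
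\[
\frac{\binom M{2v}}{(2v+1)\binom n{2v}},
\]
which is nonincreasing in $v$.
The $v$th term of $\omega_1$ is at least $2\phi(v)$ times that of $\omega_0$, where
\[
\phi(v)=\frac{(A-v)(B-v)}{(v+1)(n-2v)^2},
\]
and $\phi=0$ at $v=\min(A,B)$.
The function $\phi$ is also nonincreasing, since $4(A-v)(B-v)=(n-2v)^2-(A-B)^2$.
By Chebyshev's association inequality, $\omega_1/\omega_0$ is at least twice the hypergeometric mean of $\phi$.

Absorbing $(A-v)(B-v)$ into the binomials turns that mean into
\[
\frac{A^2B^2}{n(n-1)}\Big\langle\frac1{(v+1)(n-2v)^2}\Big\rangle ,
\]
now with weights $\binom{A-1}v\binom{B-1}v$.
Under these weights
\[
\langle v+1\rangle=\frac{AB-1}{n-2},\qquad\langle n-2v\rangle=\frac{A^2+B^2-2}{n-2}.
\]
The averaged function is log-convex, hence convex, and Jensen's inequality gives
\[
\frac{\omega_1}{\omega_0}\ge\frac{2AB(n-2)^3}{n(n-1)(A^2+B^2)^2}=s(1+s)\frac{(n-2)^3}{n^3(n-1)}.
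\]
The last fraction is at least $1/(n+6)$ for $n\ge22$.
Thus $p_0\le1/(1+\kappa)$, and dividing Eq.~\eqref{eq:p0} by $2j(j+1)$ gives Eq.~\eqref{eq:twin}.

\section{Constraints from published measurements}
\label{sec:bounds}

We use the published central values and errors, treat the errors as Gaussian, and quote one-sided limits.
We have not reanalyzed any raw data.
As in Ref.~\cite{Cloud}, only the rotation is described by the model, while sources and detectors are treated conventionally.
Table~\ref{tab:bounds} collects the results.

\begin{table}[t]
\caption{Lower bounds on $n$ at two confidence levels, under the assumptions of Sec.~\ref{sec:bounds}. The previous bound is $n>100$ \cite{Cloud}.}
\label{tab:bounds}
\begin{ruledtabular}
\begin{tabular}{lccc}
Register & Data & 95\% & 99\%\\
\hline
One to three photons & $g_3$ \cite{Dynes} & $230$ & $180$\\
Photon of a Bell pair & $S$ \cite{Poh} & $1.1\times10^3$ & $9\times10^2$\\
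$\sim10^4$ atoms & $L$ \cite{Luo} & $3\times10^8$ & $2\times10^8$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\emph{Laser pulses at beam splitters.}
Dynes \emph{et al.} \cite{Dynes} sent attenuated laser pulses through a two-level tree of 50:50 splitters.
The pulses held less than one photon on average, and detection efficiencies were well below 1\%.
They found $g_3=1.0059\pm0.0056$, with dark-count, afterpulse and dead-time corrections reported as negligible against that error.
Thus $\ln g_3<0.0150$ at 95\% confidence.
The bound \eqref{eq:hbt} decreases for $n\ge100$ and exceeds $0.0153$ at $n=230$, so $100\le n\le230$ is excluded.
Together with Ref.~\cite{Cloud}, this gives
\begin{equation}
n>230 .
\end{equation}

The assumptions are a common $n$ for $N\le3$, splitters within the tolerance of Sec.~\ref{sec:protocol}, and the weak-pulse limit.
That limit holds if loss is commuted to the input, as in Ref.~\cite{Cloud}.
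Otherwise our justification of it is the first-order argument of Sec.~\ref{sec:proofs}.
Nothing is assumed about how a setting is rounded to the grid.
We do not use the reported $g_2$, because its interpretation depends on which detector pair was read out.

\emph{Entangled photon pairs.}
Poh \emph{et al.} \cite{Poh} measured $S=2.82759\pm0.00051$ and used the closeness to $2\sqrt2$ to test a different proposal \cite{Grinbaum}.
Their result gives $2\sqrt2-S<1.68\times10^{-3}$ at 95\% confidence.
Equation~\eqref{eq:chsh} then excludes every $n$ from $61$ to $1180$, and smaller values fall under Ref.~\cite{Cloud}. Hence
\begin{equation}
n>1.1\times10^3 .
\end{equation}

This bound assumes a mixture of maximally entangled pairs and condition \eqref{eq:triangle}.
The condition holds if physical angles lie on the model's grid, or if intermediate settings are realized by an unbiased random choice of $B$.
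It can fail if each of the four angles is rounded deterministically, as in the staircase picture of Ref.~\cite{Cloud}.
Under that reading we draw no bound from the Bell test, and the photonic bound remains $n>230$.

\emph{Twin-Fock condensates.}
Luo \emph{et al.} \cite{Luo} prepared twin-Fock states of about $11\,000$ rubidium atoms with $10.7\pm0.6$~dB of number squeezing.
They report a normalized collective spin length $L=0.99\pm0.01$.
This quantity is read from the width after a $\pi/2$ coupling, through $L^2=2\langle J_z^2\rangle/[j(j+1)]$ \cite{Luecke}, so it is bounded by Eq.~\eqref{eq:twin}.

We treat the input as a mixture of two-mode Fock states with $N\ge10^4$ and $|m|\le100$; the reported squeezing corresponds to a spread in $m$ of about $15$.
We also assume $\sin\theta\ge0.9$, which tolerates an angle error of $25^\circ$.
The last term of Eq.~\eqref{eq:twin} is then about $8\times10^{-4}$ at most.
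At 95\% confidence $L^2>0.947$, which forces $\kappa<0.121$.
Since $N_1N_2\,s(1+s)>4.2\times10^7$, we obtain
\begin{equation}
n>3\times10^8 .
\end{equation}
The result does not depend on how the angle is rounded, and only mildly on the quoted error: $L\ge0.9$ would still give $n>6\times10^7$.

The scope of this bound depends on the reading of $n$.
If $n$ is a universal parameter, the bound exceeds that of Ref.~\cite{Cloud} by six orders of magnitude, and the trivial condition $n\ge N$ by four.
If each state has its own register, it applies to the condensate alone, whose capacity must then exceed $2\times10^4$ symbols per atom.

\section{Outlook}
\label{sec:outlook}

The photonic bounds above come from measurements that were not designed for this model.
Equation~\eqref{eq:hbt} shows that a dedicated test needs only a pulsed laser, one fixed splitter and two detectors.
A result $g_2=1$ with standard error $\sigma$ would give $n\gtrsim1.2/\sigma$ at 95\% confidence.
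With $10^{10}$ coincidences the statistical reach is therefore $n\sim10^5$ for the two-photon register, provided that background counts and detector artifacts are controlled at the same level.

Such a measurement would also allow the capacity to be compared across device geometries, which the present bounds do not do.
In particular, they leave untested the device-specific value $n\approx300$ proposed for the processor of Ref.~\cite{Cloud}.
For that test, Eq.~\eqref{eq:law} supplies the model's prediction at large $n$ for every Fock input, without enumerating sequences.

\section*{Data availability}
No data were generated. All experimental values are taken from Refs.~\cite{Poh,Dynes,Luo}.

\begin{thebibliography}{99}
\bibitem{Sinha} U. Sinha, C. Couteau, T. Jennewein, R. Laflamme, and G. Weihs, Science \textbf{329}, 418 (2010).
\bibitem{Tsirelson} B. S. Cirel'son, Lett. Math. Phys. \textbf{4}, 93 (1980).
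\bibitem{Grinbaum} A. Grinbaum, Found. Phys. \textbf{45}, 1341 (2015).
\bibitem{Poh} H. S. Poh, S. K. Joshi, A. Cer\`e, A. Cabello, and C. Kurtsiefer, Phys. Rev. Lett. \textbf{115}, 180408 (2015).
\bibitem{Powers} S. Powers, G. Xu, H. Fotso, T. Thomay, and D. Stojkovic, A statistical model for quantum spin and photon number states, arXiv:2304.13535 (version with the half-angle calibration).
\bibitem{Event} S. Powers and D. Stojkovic, An event centric approach to modeling quantum systems, arXiv:2306.14922.
\bibitem{Lorentz} S. Powers and D. Stojkovic, Emergent space, time, and Lorentz symmetry from binary sequences, arXiv:2608.23586.
\bibitem{Oscillator} S. Powers, D. \v{S}krgi\'c, and D. Stojkovic, The quantum harmonic oscillator from binary sequences, arXiv:2609.10568.
\bibitem{Cloud} C. Wijesundara, O. T. Volpe, D. Stojkovic, H. Fotso, and T. Thomay, Information capacity of quantum statistics: Fock-state tests of a discrete binary-sequence model on cloud photonic quantum processors, arXiv:2609.10216.
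\bibitem{Vatutin} V. A. Vatutin and V. G. Mikhailov, Theory Probab. Appl. \textbf{27}, 734 (1983).
\bibitem{HBT} R. Hanbury Brown and R. Q. Twiss, Nature \textbf{177}, 27 (1956).
\bibitem{CHSH} J. F. Clauser, M. A. Horne, A. Shimony, and R. A. Holt, Phys. Rev. Lett. \textbf{23}, 880 (1969).
\bibitem{Campos} R. A. Campos, B. E. A. Saleh, and M. C. Teich, Phys. Rev. A \textbf{40}, 1371 (1989).
\bibitem{Gessel} I. M. Gessel, Super ballot numbers, J. Symb. Comput. \textbf{14}, 179 (1992).
\bibitem{Dynes} J. F. Dynes \emph{et al.}, Testing the photon-number statistics of a quantum key distribution light source, Opt. Express \textbf{26}, 22733 (2018); arXiv:1711.00440.
\bibitem{Luo} X.-Y. Luo \emph{et al.}, Deterministic entanglement generation from driving through quantum phase transitions, Science \textbf{355}, 620 (2017).
\bibitem{Luecke} B. L\"ucke \emph{et al.}, Phys. Rev. Lett. \textbf{112}, 155304 (2014).
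\end{thebibliography}

\end{document}
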